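\documentclass{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}\newcommand{\cF}{\mathcal F}\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Perpendicular ground states of compressed dipolar columns for every stacking of triangular layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical spins with purely dipolar coupling on piled triangular layers whose spacing is $1/\sqrt2$ times the close-packing value. For every stacking sequence, including FCC, HCP and disordered ones, we prove that the exact bulk ground-state energy is that of the ferromagnet perpendicular to the layers. The proof compares all spin configurations and does not truncate the interaction. For a hexagonal column of side $L$ with $N$ layers, the ground-state energy exceeds its bulk part by an amount of exact order $LN+L^2N^{1/3}$. Every ground state of a large column is perpendicular up to a vanishing fraction of its spins, and in wide columns the mean domain width is of order $N^{2/3}$. Perpendicular domains in this system were previously known from simulations of up to 15 layers.
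\end{abstract}

\maketitle

Dense arrays of magnetic nanoparticles are candidates for storage media. Their moments are coupled mainly by dipole fields, so their order depends on the size and shape of the array. Matsushita \textit{et al.}\cite{M1} annealed hexagonal columns of FCC and HCP type with about 100 sites per layer. With the layer spacing reduced by the factor $1/\sqrt2$, they found an in-plane vortex for two layers. For 3 to 15 layers they found perpendicular domains, which became fewer as the column grew. They explained this by assuming that the compressed bulk is a ferromagnet with a perpendicular easy axis. The aim of this paper is to prove that assumption for every stacking, and to derive the energy and the domain width of columns of arbitrary height.

Let the layers have lattice constant 1 and spacing $h=\sqrt{2/3}/\sqrt2=1/\sqrt3$. Each layer lies over one of the two families of triangles of the layer below. We call a layer \emph{hexagonal} if its two neighbors have the same lateral position, and \emph{cubic} otherwise. The sequence of layer types is arbitrary. The Hamiltonian is
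\begin{equation}
H=\frac12\sum_{i\ne j}\bv S_i\cdot\frac{1-3\hat{\bv R}_{ij}\otimes\hat{\bv R}_{ij}}{R_{ij}^3}\cdot\bv S_j ,
\qquad \bv S_i=(\bv w_i,u_i),
\end{equation}
where $\bv w_i$ is the in-plane part of the spin and $u_i$ its $z$ component. A finite sample is described by setting $\bv S_i=0$ outside it.

Bulk dipolar ground states are usually found by the method of Luttinger and Tisza\cite{LT}, with the interaction matrix evaluated numerically. Johnston\cite{Johnston} tabulated this matrix for many lattices, and Batle\cite{Batle} recently minimized it numerically over the Brillouin zone for the Bravais families, including the rhombohedral one. Other spacings of a three-layer plate were simulated in Ref.~\onlinecite{M2}. Proofs of dipolar order by reflection positivity\cite{FS} concern the simple cubic lattice, and a general stacking has neither horizontal mirror planes nor a vertical period. The exponents $1/3$ and $2/3$ below are those of branched domains in continuum micromagnetics\cite{Hubert}, proved by Choksi, Kohn and Otto\cite{CKO}. There the easy axis and the wall energy are put into the model. Here both must be derived from the dipole interaction.

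To state the results, let $\lambda_n$ be the field at a site of layer $n$ when all spins point along $z$ and the demagnetizing field is omitted. It is given by Eq.~(\ref{lam}) below and equals $9.848$ for the FCC sequence and $10.063$ for the HCP sequence. Put
\begin{equation}
\cE=2H+\sum_i\lambda_{n(i)}|\bv S_i|^2,\qquad
\cW=\sum_i|\bv w_i|^2,\qquad \cD=\sum|\Delta\bv S|^2 .
\end{equation}
The last sum runs over the \emph{horizontal} bonds of length 1 and the \emph{slanted} bonds of length $\sqrt{2/3}$, and $\Delta$ is the difference across a bond. Let $\cF\ge0$ be the stray-field energy defined in Eq.~(\ref{F}). We write $X\lesssim Y$ if $X/Y$ is bounded by an absolute constant, independent of the stacking, and $X\asymp Y$ if also $Y\lesssim X$.

\medskip\noindent
(A) \textit{For every stacking and every finitely supported configuration,}
\begin{equation}
\cE\gtrsim\cW+\cD+\cF .\label{A}
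\end{equation}
\textit{If all $\bv w_i$ vanish, then also $\cE\lesssim\cD+\cF$.}

\medskip\noindent
(B) \textit{Let $\Omega$ consist of the sites of $N\ge1$ consecutive layers over a regular hexagon of side $L\ge2$. Every ground state of unit spins on $\Omega$ satisfies}
\begin{equation}
H+\frac12\sum_{i\in\Omega}\lambda_{n(i)}\asymp LN+L^2N^{1/3},\qquad
\frac{\cW}{|\Omega|}\lesssim\frac1L+\frac1{N^{2/3}} .\label{B}
\end{equation}
\textit{Let $\cN$ be the number of horizontal bonds in $\Omega$ across which $u$ changes sign. There is a constant $K_0$ such that, for $N\ge K_0$ and $L\ge K_0N^{2/3}$, the mean domain width obeys $|\Omega|/\cN\asymp N^{2/3}$.}

\medskip
By (A), no cluster of any shape has energy below $-\frac12\sum_i\lambda_{n(i)}$. By (B), large columns attain this energy per spin, which is $-4.924$ for FCC and $-5.031$ for HCP. The corresponding field of an in-plane ferromagnet on these two lattices is $(8\pi-\lambda)/2$. The ratio $\Delta/J$ of the anisotropy constants of Ref.~\onlinecite{M1} is therefore $1.29$ and $1.34$.

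We treat the bulk first. The proof of (A) splits the interaction into two parts, bounds the long-range part and the distant bonds, and writes what remains as a sum of positive forms on octahedra and tetrahedra. Every decimal below comes from exponentials, error functions or exact arithmetic.

We use Ewald's splitting\cite{Ewald} $1/R=\operatorname{erf}(\sqrt3R)/R+\erfc(\sqrt3R)/R$. The first term gives a positive quadratic form $P[\bv S]$, in which we include the self-interaction $4\sqrt{3/\pi}\,|\bv S_i|^2$. The second gives the kernel $B_\nu-C_\nu\hat{\bv R}\otimes\hat{\bv R}$, where $\nu=3R^2$ is an integer and
\begin{equation}
B_\nu=\frac{\erfc\sqrt\nu}{R^3}+2\sqrt{\frac3\pi}\,\frac{e^{-\nu}}{R^2},\qquad
C_\nu=3B_\nu+12\sqrt{\frac3\pi}\,e^{-\nu}.
\end{equation}
The bonds with $\nu\le11$ are listed in Table~\ref{tab}. With $\mu_n$ defined in Eq.~(\ref{mu}), the Ewald sum for the field is
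\begin{equation}
\lambda_n=4\sqrt{3/\pi}-\sum_{j\ne i}(B_\nu-C_\nu\hat R_z^2)-\mu_n .\label{lam}
\end{equation}
Each site lies on a threefold axis, so the sum of the short-range kernel over $j$ is diagonal and isotropic in the plane. Writing the short-range terms as differences gives the identity
\begin{equation}
\cE=P[\bv S]-\sum_i\mu_nu_i^2
+\sum_{\rm bonds}\big[C_\nu(\hat{\bv R}\cdot\Delta\bv S)^2-B_\nu|\Delta\bv S|^2\big]
+\sum_i(\eta_n-\mu_n)|\bv w_i|^2,\label{split}
\end{equation}
where $\eta_n=\frac12\sum_{j\neq i}C_\nu(3\hat R_z^2-1)$.

\begin{table}[t]
\caption{Bonds per site, each counted once, with layer separation $s$. The marks c and h denote bonds that exist only when the layer in between is cubic or hexagonal.}\label{tab}
\begin{tabular}{c|cccc|cc}
\hline
$\nu$&$s=0$&$s=1$&$s=2$&$s=3$&$B_\nu$&$C_\nu$\\ \hline
2&&3&&&0.480340&3.028025\\
3&3&&&&0.111610&0.918657\\
4&&&1 (h)&&0.029885&0.304434\\
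5&&3&3 (c)&&0.008629&0.104899\\
7&&&6 (h)&&0.000815&0.013138\\
8&&6&3 (c)&&0.000260&0.004715\\
9&3&&&$\le1$&0.000085&0.001701\\
10&&&&$\le3$&0.000028&0.000616\\
11&&&6 (c)&&0.000009&0.000224\\ \hline
\end{tabular}
\end{table}

We begin with $P$. Let $\hat{\bv S}_n(\bv q)=\sum_{i\in n}\bv S_ie^{-i\bv q\cdot\bv x_i}$, where $\bv x_i$ is the lateral position and $\bv q$ lies in the hexagonal Brillouin zone, so that $q\le4\pi/3$. Let $\boldsymbol\delta_n$ be the lateral offset of layer $n$. For a reciprocal vector $\bv G$ of the layer, put
\[
(\bv V_G,U_G)=\sum_n\hat{\bv S}_ne^{-i\bv G\cdot\boldsymbol\delta_n-iknh},\qquad
A_G=(\bv q+\bv G)\cdot\bv V_G+kU_G,\qquad \phi(x)=\frac{e^{-x/12}}x .
\]
Then $P$ is the zone average of
\begin{equation}
P_q=\frac4{\sqrt3}\sum_{\bv G}\int_{-\infty}^\infty\phi(|\bv q+\bv G|^2+k^2)\,|A_G|^2\,dk .
\end{equation}
We denote the average over $|k|\le\pi/h$ by $\langle\cdot\rangle_k$ and define
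\begin{gather}
\cF=\text{zone average of }\big\langle|A_0|^2/(q^2+k^2)\big\rangle_k,\label{F}\\
\mu_n=\mu^0+\sum_{\bv G\ne0}\sum_{n'}K^G_{nn'},\qquad
\mu^0=16\pi\sum_{j\ge1}e^{-\pi^2j^2}<0.00261,\label{mu}\\
K^G_{nn'}=\kappa^G_{n-n'}\cos\bv G\cdot(\boldsymbol\delta_n-\boldsymbol\delta_{n'}),\qquad
\kappa^G_s=\frac4{\sqrt3}\int\phi(G^2+k^2)\,k^2\cos(ksh)\,dk .\nonumber
\end{gather}
We claim that $\mu_n\le0.1433$ and that, for some constant $c_0>0$,
\begin{equation}
P-\sum_i\mu_nu_i^2\ \ge\ c_0\cF-0.033\sum_{\nu=3}(\Delta u)^2-0.030\,\cW .\label{P}
\end{equation}

Group the vectors $\bv G\ne0$ into triples related by threefold rotation, and denote the mean over a triple by a bar. Within a triple $\bv V_G$ and $U_G$ are constant, whatever the stacking. The weights $\beta_G=1-2\bv q\cdot\bv G/G^2$ are nonnegative, with $\overline\beta=1$ and $\overline{\beta(\bv q+\bv G)}=0$. Hence $\overline{\beta A}=kU_G$, and the Schwarz inequality gives $k^2|U_G|^2\le\overline{\phi|A|^2}\;\overline{\beta^2/\phi}$. We now use $\beta_G\le e^{-2\bv q\cdot\bv G/G^2}$ and
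\begin{equation}
1/\phi(x+y)\le e^{\vartheta y}/\phi(x),\qquad \vartheta=1/12+1/x .\label{phi}
\end{equation}
With $x=G^2+k^2$ they give
\[
\phi(G^2+k^2)\,\overline{\beta^2/\phi}\le e^{\vartheta q^2}\;\overline{\exp[2(\vartheta-2/G^2)\bv q\cdot\bv G]} .
\]
For $y\ge0$, the mean of $\exp[y\cos(\theta+2\pi j/3)]$ over $j$ is largest at $\theta=0$, because its Fourier coefficients in $\theta$ are nonnegative. Its value there satisfies $(e^y+2e^{-y/2})/3\le\exp[3y^2/(16\ln2)]$, which is the Kearns--Saul inequality\cite{KS} for probability $1/3$. Since $0<\vartheta-2/G^2\le1/12-1/G^2$, we obtain
\begin{equation}
\overline{\phi|A|^2}\ge e^{-\gamma_Gq^2}\phi(G^2+k^2)\,k^2|U_G|^2\label{triple}
\end{equation}
for any $\gamma_G\ge\frac1{12}+G^{-2}+1.0824\,G^2(\frac1{12}-G^{-2})^2$. We take $\gamma_G=0.339$ on the first shell, $G^2=16\pi^2/3$, and $\gamma_G=G^2/133$ on the others. After integration over $k$ and summation over a shell, the right side of Eq.~(\ref{triple}) contributes to $P_q$ the amount
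\begin{equation}
e^{-\gamma_Gq^2}\sum_{\bv G}\Big[\sum_{n,n'}K^G_{nn'}|\hat u_n|^2-\sum_{n<n'}K^G_{nn'}|\hat u_n-\hat u_{n'}|^2\Big].\label{shell}
\end{equation}

The sum of $\kappa_s^G$ over the first shell is, with $\zeta=2\pi/3$,
\[
\kappa_s=8\sqrt3\Big\{\sqrt{12\pi}\,e^{-\zeta^2-s^2}-\frac{2\pi^2}{\sqrt3}\big[e^{-2\zeta s}\erfc(\zeta-s)+e^{2\zeta s}\erfc(\zeta+s)\big]\Big\}.
\]
Thus $\kappa_0,\dots,\kappa_3=0.09317,\,-0.02772,\,-0.01789,\,-0.00089$, and $0<-\kappa_s<330e^{-4.18s}$ for $s\ge4$. In particular $\sum_{s\ge1}|\kappa_s|<0.0466$ and $\sum_{s\ge1}s^2|\kappa_s|<0.108$. The cosines in $K^G$ equal $1$ or $-1/2$. So the first shell contributes at most $0.140$ to $\mu_n$, and its off-diagonal entries are at most $|\kappa_s|/2$.

For the other shells, moving the contour to $|\operatorname{Im}k|=2\sqrt3$ gives $|\kappa_s^G|\le38.6\,e^{-G^2/12-2|s|}$. On these shells therefore $\sum_G|\kappa^G_s|\le4.6\times10^{-4}e^{-2|s|}$ and $\sum_G\gamma_G|\kappa^G_s|\le5.6\times10^{-4}e^{-2|s|}$. This proves $\mu_n\le0.1433$.

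For $\bv G=0$ we fold the integral onto $|k|\le\pi/h$. The unshifted part is $8\pi\langle\phi(q^2+k^2)|A_0|^2\rangle_k$. The parts shifted by $\pm g$, with $g=2\pi j/h$, have amplitudes $A_0\pm gU_0$ and weights $\phi_\pm=\phi(q^2+(k\pm g)^2)$. The Schwarz inequality, Eq.~(\ref{phi}) at $x=g^2$, and $\cosh y\le e^{y^2/2}$ give
\[
\sum_\pm\phi_\pm|A_0\pm gU_0|^2\ge\frac{4g^2|U_0|^2}{1/\phi_++1/\phi_-}\ge2e^{-\pi^2j^2-0.092q^2-2.09j^2k^2}|U_0|^2 .
\]
Their total contribution is at least $e^{-0.339q^2}\langle[\mu^0-\min(0.0055k^2,0.00261)]|U_0|^2\rangle_k$.

To collect the losses, let $D(\bv q)=\sum_{l=1}^3 2(1-\cos\theta_l)$, where $\theta_l$ are the products of $\bv q$ with three horizontal bonds at $120^\circ$. For $\gamma\ge0.339$,
\begin{equation}
1-e^{-\gamma q^2}\le\tfrac23\gamma D(\bv q).\label{Dq}
\end{equation}
It suffices to check $\gamma=0.339$. For $q^2\le10$, use $D\ge\frac32q^2(1-q^2/16)$ and $1-e^{-y}\le y/(1+y/2)$. For $q^2\ge10$, the largest $|\theta_l|$ lies in $[2.73,4\pi/3]$ and the next in $[1.36,\pi]$, so $D>4.5$.

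By Eq.~(\ref{Dq}), replacing the Gaussian factors by 1 in the diagonal terms costs at most $\frac23(0.339\times0.14261+0.00074)D<0.033D$ times $\sum_n|\hat u_n|^2$. This is the second term on the right of Eq.~(\ref{P}). The difference terms in Eq.~(\ref{shell}) are bounded with $4\sin^2(ksh/2)\le\min(s^2k^2/3,4)$. Together with the loss at $\bv G=0$ they cost at most $e^{-0.339q^2}\langle\epsilon k^2|U_0|^2\rangle_k$, where $\epsilon=\min(0.024,\,0.1/k^2)$. Finally,
\[
k^2|U_0|^2\le9|A_0|^2+\tfrac98q^2|\bv V_0|^2,\qquad
9\epsilon e^{-0.339q^2}\le15\phi(q^2+k^2),\qquad
\tfrac98\epsilon q^2e^{-0.339q^2}<0.030 .
\]
The middle bound follows from $e^{k^2/12}\le e^{\pi^2/4}$ and $\epsilon(q^2+k^2)e^{-0.255q^2}\le0.135$. As $8\pi>15$, Eq.~(\ref{P}) follows.

Next we remove the distant bonds from Eq.~(\ref{split}). For $\nu\ge8$ we drop the positive term $C_\nu$. We join the ends of the bond by a path of $J$ slanted or horizontal steps, use $|\Delta\bv S|^2\le J\sum_{\rm steps}|\Delta\bv S|^2$, and average over the three rotations of the path. The bonds $(\nu,s)=(8,1)$, $(8,2)$, $(9,0)$, $(9,3)$, $(10,3)$, $(11,2)$ take $s$ slanted steps and $1,0,2,0,0,1$ horizontal steps, respectively.

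In general the $s$ slanted steps can be chosen so that the lateral distance does not end up larger, which gives $J^2\le13\nu/9$. For $\nu\ge12$ we have $J^2B_\nu\le9e^{-\nu}$ and $C_\nu\le13.3e^{-\nu}$. The number $m_\nu$ of bonds per site is at most $9,9,6$ for $\nu=12,13,14$. Beyond that $m_\nu\le5\nu$, since a circle meets each lattice row at most twice. Hence $\sum_{\nu\ge12}m_\nu e^{-\nu}<1.2\times10^{-4}$. The coefficients $B_2$ and $B_3$ are thereby replaced by
\begin{align*}
B_2+8B_8+3B_9+9B_{10}+12B_{11}+0.00036&<0.4835,\\
B_3+4B_8+4B_9+6B_{11}+0.00036&<0.1135 .
\end{align*}

For $\nu=7$, minimization over $\Delta u$ bounds the bond energy below by $-B_7(C_7-B_7)|\Delta\bv w|^2/(\frac47C_7-B_7)\ge-0.0016|\Delta\bv w|^2$. For $\nu=4$ the bond energy is $(C_4-B_4)(\Delta u)^2-B_4|\Delta\bv w|^2$. In both cases we use $|\Delta\bv w|^2\le2|\bv w_i|^2+2|\bv w_j|^2$ and charge the loss to $\eta_n$. The net contribution to $\eta_n$ from the bonds with $\nu\le8$ to either of the layers $n\pm2$ is then
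\[
2.1C_5+0.75C_8>0.2238\quad\text{or}\quad C_4+\tfrac{15}7C_7-2B_4-12\times0.0016>0.25,
\]
according as the layer in between is cubic or hexagonal. All other bonds contribute at least $1.5C_2-3C_3-1.2C_5-3.75C_8-3C_9-0.0016>1.635$. Subtracting $\mu_n$ and using Eq.~(\ref{P}), we reach a finite-range bound:
\begin{align}
\cE-c_0\cF\ \ge\ &\sum_{\nu=2}\big[3.028(\hat{\bv R}\cdot\Delta\bv S)^2-0.4835|\Delta\bv S|^2\big]
+\sum_{\nu=3}\big[0.9186(\hat{\bv R}\cdot\Delta\bv S)^2-0.1135|\Delta\bv S|^2-0.033(\Delta u)^2\big]\nonumber\\
&+\sum_{\nu=5}\big[0.1045(\hat{\bv R}\cdot\Delta\bv S)^2-0.0087|\Delta\bv S|^2\big]
+0.2745\sum_{\nu=4}(\Delta u)^2+1.908\,\cW .\label{near}
\end{align}

We now distribute the right side over cells, and add terms whose sum vanishes, as in the cell estimates of lattice elasticity\cite{FT}. In each pair of adjacent layers, choose horizontal unit vectors $\bv e_l$ ($l$ mod 3), counterclockwise at $120^\circ$, such that the upward slanted bonds are $h(\hat{\bv z}-\bv e_l)$. Put $\bv f_l=\hat{\bv z}\times\bv e_l$. The frames above and below a layer are equal if it is cubic and opposite if it is hexagonal. The vertices of a horizontal triangle lie at $\pm h\bv e_l$ from its center and are labeled by $l$.

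Any three vectors $\bv y_l=(\bv w_l,u_l)$ define scalars $r,t,Z$ and plane vectors $\bv c,\bv d,\bv p$ through
\[
\bv e_l\cdot\bv w_l=r+\sqrt2(\bv c+\bv d)\cdot\bv e_l,\qquad
\bv f_l\cdot\bv w_l=t+\sqrt2(\bv c-\bv d)\cdot\bv f_l,\qquad
u_l=Z+\sqrt2\,\bv p\cdot\bv e_l .
\]
In the frame $(\bv e_l,\bv f_l,\hat{\bv z})$,
\begin{equation}
\bv y_{l+1}-\bv y_{l-1}=\sqrt3\,\big(-t-\sqrt2\,\bv d\cdot\bv f_l,\ r-\sqrt2\,\bv d\cdot\bv e_l,\ \sqrt2\,\bv p\cdot\bv f_l\big).\label{hor}
\end{equation}
The space between the two layers is filled by octahedra and by twice as many tetrahedra. For a tetrahedron with base spins $\bv y_l$ and apex spin $\bv y_*$, we replace $Z$ by $u_*-Z$ and $\bv c$ by $\bv w_*/\sqrt2-\bv c$. Then
\begin{equation}
\bv y_*-\bv y_l=\big(-r+\sqrt2(\bv c-\bv d)\cdot\bv e_l,\ -t+\sqrt2(\bv c+\bv d)\cdot\bv f_l,\ Z-\sqrt2\,\bv p\cdot\bv e_l\big).\label{sl}
\end{equation}
For an octahedron, write the spins at $\pm h(\bv e_l+\hat{\bv z}/2)$ from its center as $\bv b_l\pm\bv a_l$. We use the variables of the two triples $\bv a$ and $\bv b$, with $Z$ and $\bv c$ doubled for $\bv a$. Then $\bv a_{l+1}+\bv a_{l-1}$ is also given by the right side of Eq.~(\ref{sl}). The differences along the slanted edges are $\bv a_{l+1}+\bv a_{l-1}\pm(\bv b_{l+1}-\bv b_{l-1})$. Below, $\sum_O$ is the sum over all octahedra and $\sum_T$ is \emph{half} the sum over all tetrahedra.

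Every slanted or horizontal bond is an edge of two octahedra, and every site is a vertex of six. The bonds $(\nu,s)=(5,1)$ are the diagonals, with differences $2\bv a_l$. These parts of Eq.~(\ref{near}), including the term in $\cW$, add up to $3\sum_O[q_o(\bv a)+q_e(\bv b)]$, where
\begin{align*}
q_o={}&1.514\big[(Z+r)^2+|\bv c-\bv d+\bv p|^2\big]-0.4835(r^2+t^2+Z^2+2c^2+2d^2+p^2)+q_\parallel+0.318c^2\\
&+0.0209\big[(4r+Z)^2+4|\bv c+2\bv d+\bv p|^2\big]-0.0087(4r^2+4t^2+Z^2+2c^2+8d^2+4p^2),\\
q_e={}&4.542\big(t^2+|\bv d+\bv p|^2\big)-1.4505(r^2+t^2+2d^2+p^2)+q_\parallel+1.272c^2,\\
q_\parallel={}&2.7558(r^2+d^2)-0.3405(r^2+t^2+2d^2+p^2)-0.099p^2+0.636(r^2+t^2+2d^2).
\end{align*}

The remaining bonds join the apexes of two tetrahedra on opposite sides of a layer. Primes refer to the lower one. We use
\begin{equation}
(X-X')^2\ge(2XY-Y^2/2)+(2X'Y'-Y'^2/2)\qquad\text{for }Y'=-Y .\label{dual}
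\end{equation}
At a cubic layer the two bases share the edge opposite to vertex $l$, with its two labels exchanged. Let $\boldsymbol\xi$ be the apex spin minus the mean spin on this edge, so that $\Delta\bv S=\boldsymbol\xi-\boldsymbol\xi'$. Take
\[
X=(\bv e_l+2\hat{\bv z})\cdot\boldsymbol\xi=\tfrac r2+2Z+\sqrt2\big(\bv c+\tfrac12\bv d+\bv p\big)\cdot\bv e_l,\qquad
Y=-6(r-\sqrt2\,\bv d\cdot\bv e_l).
\]
Then $Y'=-Y$ by Eq.~(\ref{hor}), and the bond energy is at least $(X-X')^2/48-0.0174(|\boldsymbol\xi|^2+|\boldsymbol\xi'|^2)$. At a hexagonal layer the two bases coincide and $r'=-r$, and we take $X=Z$, $Y=-3.2r$. All these bonds together contribute at least $3\sum_Tq_T$. Here $q_T$ is $q_{\rm c}$ or $q_{\rm h}$ according to the layer containing the base, with
\begin{align*}
q_{\rm c}&=-r^2-rZ-\tfrac12d^2+\tfrac12(\bv c+\bv p)\cdot\bv d-0.0087(r^2+t^2+4Z^2+8c^2+2d^2+p^2),\\
q_{\rm h}&=-0.366(2.56r^2+3.2rZ).
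\end{align*}

We need three summation identities.

(i) By Eq.~(\ref{hor}), each of $r^2+d^2$, $t^2+d^2$, $p^2$ and $\bv d\cdot\bv p$ is a sum of edge terms. In a fixed frame it therefore has the same total on the two families of triangles of a layer.

(ii) The form $M_1=r^2+t^2-2d^2$ is proportional to $\sum_l(\bv w_l\times\bv w_{l+1})_z$, so it sums to zero over all triangles of a layer. With (i) this gives $\sum(r^2-t^2+2d^2)\ge0$ over either family, since this sum equals $2\sum r^2$ over the other family.

(iii) The form $M_2=rZ-\bv c\cdot\bv p$ satisfies $\sum_TM_2=\sum_OM_2(\bv a)=0$. To see this, let $m$ be the same expression in the unmodified variables of a triple. Then
\[
3\sqrt3\,m=\sum_l\bv f_l\cdot(u_{l-1}\bv w_{l+1}-u_{l+1}\bv w_{l-1}).
\]
Its totals over the two families of triangles in layer $n$ are $\pm\Gamma_n$, where $\Gamma_n$ is the sum of $(\bv x_i-\bv x_j)\cdot(u_j\bv w_i-u_i\bv w_j)$ over the horizontal bonds. The number $\Gamma_n$ does not depend on the frame. On a tetrahedron, $M_2=\frac13\sum_l\bv e_l\cdot(u_*\bv w_l-u_l\bv w_*)-m$. The first part cancels between the two tetrahedra on each slanted edge. The second sums to a multiple of $\Gamma_{n+1}-\Gamma_n$, which telescopes. On an octahedron, $M_2(\bv a)=2m(\bv a)$. The total of $2m(\bv a)+2m(\bv b)=m(\bv b+\bv a)+m(\bv b-\bv a)$ telescopes in the same way. The difference $m(\bv b)-m(\bv a)$ is a sum over slanted edges, and each edge enters its two octahedra with opposite signs.

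The dependence on the stacking is now removed by one comparison form,
\[
\tau=-2.36r^2+0.23t^2-0.48Z^2-2.68rZ-0.16c^2-d^2-0.023p^2+0.5(\bv c+\bv p)\cdot\bv d-0.07\,\bv c\cdot\bv p .
\]
Direct subtraction gives
\begin{align*}
q_{\rm c}-\tau+0.2387M_1={}&1.59r^2+1.68rZ+0.4452Z^2\\
&+0.0904c^2+0.07\,\bv c\cdot\bv p+0.0143p^2+0.0052d^2,\\
q_{\rm h}-\tau-0.23(r^2-t^2+2d^2)+0.39\,\bv d\cdot\bv p={}&1.19304r^2+1.5088rZ+0.48Z^2+0.16c^2+0.54d^2\\
&+0.023p^2-0.5\,\bv c\cdot\bv d+0.07\,\bv c\cdot\bv p-0.11\,\bv d\cdot\bv p .
\end{align*}
Both right sides are nonnegative. Indeed $1.59\times0.4452>0.84^2$, $0.0904\times0.0143>0.035^2$ and $1.19304\times0.48>0.7544^2$, and the last $(\bv c,\bv d,\bv p)$ block has leading minors $0.16$, $0.0239$ and $0.00037$. At a cubic layer the bases from above and below cover every triangle once, so $M_1$ sums to zero. At a hexagonal layer $\bv d\cdot\bv p$ has opposite signs in the two frames and cancels, while the sum of $r^2-t^2+2d^2$ is nonnegative by (ii). Hence $\sum_Tq_T\ge\sum_T\tau$ for every stacking.

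To transfer $\tau$ to the octahedra, write $\tau=\tau_1+\tau_2-0.2825M_1-1.305M_2$, where
\begin{align*}
\tau_1&=-0.205(r^2+|\bv c-\bv d|^2)+0.045(t^2+|\bv c+\bv d|^2)-0.48(Z^2+p^2)-1.375[rZ+(\bv c-\bv d)\cdot\bv p],\\
\tau_2&=-1.8725(r^2+d^2)+0.4675(t^2+d^2)+0.457p^2-0.875\,\bv d\cdot\bv p .
\end{align*}
By Eq.~(\ref{sl}), $\tau_1$ is the mean over the slanted edges of $-0.205\Delta_e^2+0.045\Delta_f^2-0.48\Delta_z^2+1.375\Delta_e\Delta_z$, where the subscripts denote components of $\Delta\bv S$. Each such edge belongs to two tetrahedra and two octahedra. Thus $\sum_T\tau_1=\sum_O[\tau_1(\bv a)+\tau_1'(\bv b)]$, and Eq.~(\ref{hor}) gives
\[
\tau_1'=3\big[-0.205(t^2+d^2)+0.045(r^2+d^2)-0.48p^2-1.375\,\bv d\cdot\bv p\big].
\]
In each of the two layers, the bases and the octahedral faces form the two families of triangles. So (i) gives $\sum_T\tau_2=\sum_O[\tau_2(\bv a)+\tau_2(\bv b)]$, and (ii) gives $\sum_TM_1=-\sum_O[M_1(\bv a)+M_1(\bv b)]$. By (iii) we may add any multiple of $M_2(\bv a)$. We conclude that
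\begin{equation}
\cE-c_0\cF\ge3\sum_O\big[Q_o(\bv a)+Q_e(\bv b)\big],\label{final}
\end{equation}
with $Q_o=q_o+\tau+0.565M_1+1.86M_2$ and $Q_e=q_e+\tau_1'+\tau_2+0.2825M_1$. Explicitly,
\begin{align*}
Q_o={}&2.5864r^2+2.3752rZ+0.5627Z^2+0.5722t^2\\
&+0.7712c^2+2.0286d^2+0.6168p^2-2.1936(\bv c+\bv p)\cdot\bv d+1.2652\,\bv c\cdot\bv p,\\
Q_e={}&0.1458r^2+3.522t^2+1.272c^2+2.5378d^2+4.084\,\bv d\cdot\bv p+1.669p^2 .
\end{align*}
Both forms are positive definite in the variables shown. The $(r,Z)$ block of $Q_o$ has determinant $0.045$, and the $(\bv d,\bv p)$ block of $Q_e$ has determinant $0.066$. Completing the square in $\bv d$ in $Q_o$ leaves $0.1782c^2+0.0792\,\bv c\cdot\bv p+0.0238p^2$, with determinant $0.0027$. The only variable that is absent is $Z(\bv b)$, the mean of $u$ on the octahedron. Equation~(\ref{final}) therefore controls all $\bv w_i$ and all edge differences, which proves Eq.~(\ref{A}).

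For the second part of (A), let $\bv w=0$. The bond sum in Eq.~(\ref{split}) is $\lesssim\cD$ by the same paths as before. The sum of $\phi(|\bv q+\bv G|^2+k^2)$ over a triple is smooth in $\bv q$ and has threefold symmetry. It thus differs from its value at $\bv q=0$ by $O(q^2)$, with a constant that decays like a Gaussian in $G$ and $k$. Likewise the shifted parts of the $\bv G=0$ term have total weight $\mu^0+O(q^2+k^2)$. Using the bracket in Eq.~(\ref{shell}), we find
\[
P_q-\sum_n\mu_n|\hat u_n|^2\lesssim\Big\langle\frac{|A_0|^2}{q^2+k^2}\Big\rangle_k+\sum_n\big(q^2|\hat u_n|^2+|\hat u_{n+1}-\hat u_n|^2\big).
\]
The zone average of the last sum is $\lesssim\cD$, because $q^2\lesssim D(\bv q)$ and the phase of a slanted bond is $1+O(q)$. This completes the proof of (A).

We now turn to the boundaries and prove (B), adapting the continuum arguments of Ref.~\onlinecite{CKO}. For the upper bound, divide the hexagon into three rhombi. In each, let $\xi\in[0,L]$ be an oblique coordinate along one side, with unit vector $\bv e_\xi$. Put $\ell=L/\lceil L/N^{2/3}\rceil\ge1/2$. At middle heights set $\psi(\xi,z)=\operatorname{dist}(\xi,\ell\mathbb Z)$. Toward the top and bottom, halve the period $\ell'$ repeatedly while $\ell'\ge2$. Each halving takes a height $\ell'^{3/2}/8$, over which
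\[
\psi=\min\big\{\operatorname{dist}(\xi,\ell'\mathbb Z),\ \operatorname{dist}(\xi,\ell'\mathbb Z+\ell'/2)+(1-x)\ell'/2\big\}
\]
and $x$ grows linearly from 0 to 1. The halvings need a total height below $0.2N<Nh/2$ on each side, and we let them end at the faces of the column. Beyond the faces, $\psi$ falls linearly to zero within unit height.

The field $\bv v=(\partial_\xi\psi)\hat{\bv z}-(\partial_z\psi)\bv e_\xi$ is divergence free and has no flux through the sides of the rhombi. In the column $v_z=\pm1$, and we choose the spins $\bv S_i=v_z\hat{\bv z}$. Per unit cross section, a halving contributes $O(\ell'^{1/2})$ both to the wall area and to $\int|\partial_z\psi|^2$. The middle part contributes a wall area $O(N/\ell)$. Hence the volume within unit distance of the walls, the faces and the sides of the rhombi, and also the integral of $|\partial_z\psi|^2$, are bounded by a constant times
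\[
\Xi=L^2(N/\ell+\ell^{1/2})\lesssim LN+L^2N^{1/3}.
\]
It follows that $\cD\lesssim\Xi$.

Let $\tilde u$ equal $u_i$ on the hexagonal prism of height $h$ centered at site $i$. Its Fourier transform is $U_0$ times the form factor of the prism. On the zone this factor is bounded below, being the volume times at least $(2/\pi)(1-5q^2/144)>0.2$. So $\cF$ is bounded by a constant times the squared norm of the longitudinal part of $\tilde u\hat{\bv z}$. Since $\bv v$ has no longitudinal part, $\cF\lesssim\int|\tilde u\hat{\bv z}-\bv v|^2\lesssim\Xi$. By (A), $\cE\lesssim LN+L^2N^{1/3}$ for this state, and hence for every ground state. Equation~(\ref{A}) then gives the bound on $\cW$.

For the lower bound, take any unit spins on $\Omega$. The bonds that leave the sides give $\cE\gtrsim\cD\gtrsim LN$. Let $\sigma_i=\pm1$ be the sign of $u_i$ in $\Omega$, with $+1$ if $u_i=0$, and let $\sigma_i=0$ outside. Since $(u_i-\sigma_i)^2\le|\bv w_i|^2$,
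\[
\cN':=\sum_{\nu=3}|\Delta\sigma|=2\cN+O(LN)\qquad\text{satisfies}\qquad\cN'\lesssim\cD+\cW\lesssim\cE .
\]
We split $|\Omega|=\sum\sigma_i^2$ in Fourier space at $q=1/\ell$, where now $\ell\ge1$ is arbitrary.

For $q>1/\ell$, one of the three phases $\theta_l$ lies at least $q/2$ from $2\pi\mathbb Z$. The mean of $1-\cos j\theta_l$ over $1\le j\le\lceil4\pi\ell\rceil$ is then at least $1/2$. A horizontal translation by $j$ steps changes $\sigma$ by at most $2j\cN'$ in squared norm. So these wave vectors contribute $O(\ell\cN')$.

For $q\le1/\ell$, we replace $\sigma$ by $u$ at the cost $O(\cW)$. As there are $N$ layers, $|U_0|^2\le N\sum_n|\hat u_n|^2$, so at least half of the weight of $U_0$ lies at $|k|\ge\pi/(2hN)$. There $1+q^2/k^2\lesssim1+N^2/\ell^2$. Moreover $k^2|U_0|^2/(q^2+k^2)\le2|A_0|^2/(q^2+k^2)+2|\bv V_0|^2$. Altogether,
\begin{equation}
L^2N\lesssim\ell\,\cN'+(1+N^2/\ell^2)\,\cE .\label{interp}
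\end{equation}
The choice $\ell=N^{2/3}$ gives $\cE\gtrsim L^2N^{1/3}$ and completes Eq.~(\ref{B}).

For a ground state with $L\ge N^{2/3}$, we have $\cN\lesssim\cE\lesssim L^2N^{1/3}$. Take $\ell=KN^{2/3}$ with a large fixed $K$. For large $N$, the last term of Eq.~(\ref{interp}) is then absorbed by the left side, which leaves $\cN'\gtrsim L^2N^{1/3}$. If $L/N^{2/3}$ is large enough, the lateral boundary accounts for less than half of $\cN'$. Thus $\cN\asymp L^2N^{1/3}$, and (B) is proved.

In conclusion, compression by $1/\sqrt2$ makes the perpendicular ferromagnet the exact bulk ground state of dipoles on every close-packed stacking. It follows that no in-plane state, including the single vortex, is a ground state once a column is wide and high enough. The mean width of the perpendicular domains grows as $N^{2/3}$, consistent with the decrease in their number seen in Ref.~\onlinecite{M1}. Our estimates do not determine the number of layers at which the reorientation occurs, and they do not cover the uncompressed lattices.

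\end{document}
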